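\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{definition}{\medskip\noindent{\it Definition:\/} }{\medskip}
\newenvironment{remark}{\medskip\noindent{\it Remark:\/} }{\medskip}
\numberwithin{equation}{section}

\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb E}

\begin{document}
\title{A short proof of the determinantal formula for random matrices
with external source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bleher and Kuijlaars proved that the eigenvalue correlations of the
Hermitian ensemble $Z_n^{-1}\exp(-\Tr(V(M)-AM))dM$ are determinants of a
kernel built from multiple orthogonal polynomials. We give a short proof
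of this theorem for an arbitrary source $A$. The only result from random
matrix theory that we quote is the Weyl integration formula, in which no
source appears. In place of the Harish-Chandra--Itzykson--Zuber integral
and its confluent limit, we compute one Taylor coefficient of a Gaussian
integral in two ways. The multiple orthogonality of the average
characteristic polynomial and the Christoffel--Darboux formula then take
a few lines each.
\end{abstract}

\section{Hermitian matrices with an external source}

Let $A$ be a Hermitian matrix of size $n$, with distinct eigenvalues
$a_1,\ldots,a_p$ of multiplicities $n_1,\ldots,n_p$. The ensemble with
external source $A$ is the probability measure
\begin{equation} \label{ensemble}
    \frac{1}{Z_n} e^{-\Tr(V(M)-AM)} dM
\end{equation}
on Hermitian matrices of size $n$. Here $V:\mathbb R\to\mathbb R$ is any
measurable function for which the weights $e^{-(V(x)-a_ix)}$ have finite
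moments. The Gaussian case was studied by Br\'ezin and Hikami \cite{BH},
and Zinn-Justin \cite{ZJ} found that the correlations are determinantal
for general $V$. The main theorem of Bleher and Kuijlaars
\cite[Theorem 3.2]{BK} states that the correlation functions are
\[ R_m(\lambda_1,\ldots,\lambda_m)
    = \det(K_n(\lambda_j,\lambda_k))_{1\leq j,k\leq m}, \qquad
   K_n(x,y) = e^{-\frac12(V(x)+V(y))}\sum_{k=0}^{n-1}P_k(x)Q_k(y), \]
where the $P_k$ are multiple orthogonal polynomials for these weights and
the $Q_k$ are their dual functions.

The proof in \cite{BK}, like the later accounts \cite{Bleher,Kuijlaars},
has three stages. The Weyl formula and the
Harish-Chandra--Itzykson--Zuber (HCIZ) formula \cite{HC,IZ} give the
density of the eigenvalues when $A$ has simple spectrum. A limit covers
multiple eigenvalues. The rest is the linear algebra of biorthogonal
ensembles \cite{Borodin}. The difficulty lies in the HCIZ formula, which
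can in turn be read off from the theorem. Its known proofs use invariant
differential operators, the heat equation, symplectic localization,
characters, harmonic analysis, or induction through the eigenvalues of a
minor; see the survey \cite{McS}. Miglioli \cite{Miglioli} has added two
proofs by means of Segal--Bargmann spaces, Schur functions and the complex
Ginibre ensemble.

We replace the first two stages by one observation. Subtract the expected
formula from the integral over the unitary group, and pair the difference
with its own lowest Taylor term under a Gaussian measure. After a scaling
by $t$, the lowest coefficient in $t$ of this pairing is a squared norm.
Completing the square shows that the same coefficient is zero, see
Section 2. The argument needs no differential equation, no characters or
special functions, no Jacobian other than Weyl's, and no limit in $A$.

We have not seen this argument in the literature, but it has close
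relatives. The heat equation proof of \cite{IZ} also compares Gaussian
convolution on matrices with Gaussian convolution on $\mathbb R^n$. There
the two are matched through the radial part of the Laplacian, while we
only match their top-degree terms, which requires no calculation.
Multiplication by the Vandermonde determinant, as a map from invariant to
antisymmetric functions with Gaussian norms, is the basis of
\cite{Miglioli}. The idea of combining antisymmetry with the integration
formula goes back to Weyl's proof of the character formula.

In Section 3 we complete the proof of the theorem. That part is standard,
cf.\ \cite{BK,Borodin,Mehta}, and we write it out so that nothing has to
be quoted. Sections 4 and 5 are not needed for the theorem. They recover
the results of \cite{BK} on the average characteristic polynomial and on
the Christoffel--Darboux formula.

\section{The joint density of the eigenvalues}

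List the eigenvalues of $A$ with multiplicity, in any order, as
$\alpha=(\alpha_1,\ldots,\alpha_n)$. After a unitary change of basis we
have $A=\diag(\alpha)$. For $0\leq k\leq n$, let $k_i$ count the
occurrences of $a_i$ among $\alpha_1,\ldots,\alpha_k$, and put
\[ E_k = \operatorname{span}\{x^je^{a_ix} \mid 1\leq i\leq p,\
    0\leq j<k_i\}. \]
These real vector spaces increase with $k$, and $\dim E_k=k$.

Let $\Delta(\lambda)=\prod_{i>j}(\lambda_i-\lambda_j)$, which has degree
$N=n(n-1)/2$. The Weyl integration formula \cite{Deift,Mehta} says that
there is a constant $C_n>0$ such that, for non-negative or integrable $f$,
\begin{equation} \label{Weyl}
    \int f(M)\,dM = C_n\int_{\mathbb R^n}\int_{U(n)}
    f(U\diag(\lambda)U^*)\,dU\,\Delta(\lambda)^2\,d\lambda,
\end{equation}
where $dU$ is the Haar probability measure. Hence the unordered
eigenvalues of (\ref{ensemble}) have the density
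\begin{equation} \label{defI}
    \rho(\lambda) = \frac{C_n}{Z_n}\Delta(\lambda)^2 I(\lambda)
    \prod_{j=1}^n e^{-V(\lambda_j)}, \qquad
    I(\lambda) = \int_{U(n)} e^{\Tr(AU\diag(\lambda)U^*)}\,dU.
\end{equation}
The function $I$ is symmetric and entire, and it is positive on
$\mathbb R^n$.

If $X$ is a standard Gaussian vector in a Euclidean space, $b$ is a fixed
vector and $f$ is a polynomial, then completing the square gives
\begin{equation} \label{shift}
    \E\left[f(X)e^{b\cdot X}\right] = e^{|b|^2/2}\,\E[f(X+b)].
\end{equation}
We use this for a standard Gaussian vector $g$ in $\mathbb R^n$, and for a
GUE matrix $H$, which is a standard Gaussian vector in the space of
Hermitian matrices with inner product $\Tr(XY)$. Note that
$\Tr A^2=|\alpha|^2$.

\begin{proposition} \label{prop21}
For every basis $w_1,\ldots,w_n$ of $E_n$, the function
$\Delta(\lambda)I(\lambda)$ is a constant multiple of
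$\det(w_i(\lambda_j))$. Thus $Z_n$ is finite and, for some constant $c$,
\begin{equation} \label{density}
    \rho(\lambda) = c\,\Delta(\lambda)
    \det(w_i(\lambda_j))_{1\leq i,j\leq n}\prod_{j=1}^n e^{-V(\lambda_j)}.
\end{equation}
\end{proposition}

\begin{proof}
Factor $\Delta=\Delta_0\Delta_1$, where $\Delta_1$ is the product of those
$\lambda_i-\lambda_j$, $i>j$, for which $\alpha_i=\alpha_j$, and let
$D=\deg\Delta_1$. (For simple spectrum, $\Delta_1=1$.) Then
\begin{equation} \label{invariance}
    \Delta_0(\alpha)\neq 0, \qquad
    \Delta_1(\lambda+t\alpha)=\Delta_1(\lambda).
\end{equation}
With $\sigma\in S_n$ permuting the coordinates, put
\[ W(\lambda) = \frac{1}{n!}\sum_{\sigma\in S_n}(-1)^{\sigma}
    \Delta_1(\sigma\lambda)\,e^{\alpha\cdot\sigma\lambda}. \]
The degree of $\Delta_1$ in $\lambda_j$ is less than the multiplicity of
$\alpha_j$. So $\Delta_1(\lambda)e^{\alpha\cdot\lambda}$ is a linear
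combination of products $w_{i_1}(\lambda_1)\cdots w_{i_n}(\lambda_n)$, and
its antisymmetrization $W$ is a multiple of $\det(w_i(\lambda_j))$. It is
therefore enough to prove that
\[ \Psi = \frac{\Delta I}{\E[\Delta(g)^2]}
    - \frac{W}{\Delta_0(\alpha)\,\E[\Delta_1(g)^2]} \]
is identically zero.
\medskip

Suppose it is not. Let $G$ be the lowest non-zero homogeneous term of the
Taylor series of $\Psi$ at $0$, let $d$ be its degree, and consider
\[ \phi(t) = e^{-t^2|\alpha|^2/2}\,\E[\Psi(tg)G(g)],
    \qquad t\in\mathbb R. \]
Since $\Psi$ grows at most exponentially, there is a $C$ with
$|\Psi(\lambda)-G(\lambda)|\leq C|\lambda|^{d+1}e^{C|\lambda|}$ on
$\mathbb R^n$. Hence
\begin{equation} \label{smallt}
    \phi(t) = t^d\,\E[G(g)^2] + O(t^{d+1}) \qquad \mbox{as } t\to 0.
\end{equation}

Now we compute $\phi$ in a second way. The real polynomial $G$ is
antisymmetric because $\Psi$ is. So $G=\Delta F$, with $F$ symmetric and
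homogeneous of degree $d-N$. Write $F(M)$ for the value of $F$ at the
eigenvalues of $M$. Being a polynomial in the coefficients of
$\det(z-M)$, this is a polynomial in the entries of $M$, again homogeneous
of degree $d-N$. By (\ref{Weyl}) and then (\ref{shift}),
\[ \frac{\E[\Delta(tg)I(tg)G(g)]}{\E[\Delta(g)^2]}
    = t^N\,\E\left[F(H)e^{t\Tr(AH)}\right]
    = t^N e^{t^2|\alpha|^2/2}\,\E[F(H+tA)]. \]
The $n!$ terms of $W$ contribute equally to $\E[W(tg)G(g)]$, since $G$ is
antisymmetric. So by (\ref{shift}) and (\ref{invariance}),
\begin{align*}
    \E[W(tg)G(g)]
    & = t^D\,\E\left[\Delta_1(g)^2(\Delta_0F)(g)\,
        e^{t\alpha\cdot g}\right] \\
    & = t^D e^{t^2|\alpha|^2/2}\,
        \E\left[\Delta_1(g)^2(\Delta_0F)(g+t\alpha)\right].
\end{align*}
Together these give
\[ \phi(t) = t^N\,\E[F(H+tA)]
    - t^D\,\frac{\E\left[\Delta_1(g)^2(\Delta_0F)(g+t\alpha)\right]}
    {\Delta_0(\alpha)\,\E[\Delta_1(g)^2]}. \]
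Here $F$ and $\Delta_0F$ are homogeneous of degrees $d-N$ and $d-D$. Each
of the two terms is thus a polynomial in $t$ of degree at most $d$, and in
each the coefficient of $t^d$ is $F(A)=F(\alpha)$. So $\phi$ is a
polynomial without a term in $t^d$. By (\ref{smallt}) this means
$\E[G(g)^2]=0$, which is impossible since $G\neq 0$.
\end{proof}

\begin{remark}
For simple spectrum, the identity $\Psi=0$ reads
\[ I(\lambda) = \frac{\E[\Delta(g)^2]}{n!}\,
    \frac{\det\left(e^{\alpha_i\lambda_j}\right)}
    {\Delta(\alpha)\Delta(\lambda)}. \]
The HCIZ formula is thus a by-product of the proof.
\end{remark}

\section{Determinantal form of the correlation functions}

For a polynomial $f$ and $w\in E_n$ we write
\[ \langle f,w\rangle = \int_{-\infty}^{\infty} f(x)w(x)e^{-V(x)}dx. \]

\begin{lemma} \label{lemma31}
For $1\leq k\leq n$, this pairing is non-degenerate between $E_k$ and the
polynomials of degree less than $k$.
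\end{lemma}
\begin{proof}
Both spaces have dimension $k$. Suppose that a non-zero $w_1\in E_k$ is
orthogonal to all these polynomials. Complete it to a basis of $E_k$, and
apply (\ref{density}) to the ensemble of size $k$ with source
$\diag(\alpha_1,\ldots,\alpha_k)$. Every term of the expanded determinant
has a factor $w_1(\lambda_j)$ for some $j$, and $\Delta$ has degree $k-1$
in $\lambda_j$. So the probability density $\rho$ has integral $0$, which
is absurd.
\end{proof}

By the lemma, for $0\leq k\leq n$ there is exactly one monic polynomial
$P_k$ of degree $k$ that is orthogonal to $E_k$. For $0\leq k\leq n-1$
there is exactly one $Q_k\in E_{k+1}$ with
$\langle x^j,Q_k\rangle=\delta_{jk}$ for $j=0,\ldots,k$. These are the
multiple orthogonal polynomials and the dual functions of
\cite[Section 3]{BK}. They satisfy
\begin{equation} \label{biorthogonal}
    \langle P_j,Q_k\rangle = \delta_{jk}, \qquad 0\leq j,k\leq n-1.
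\end{equation}
For $j\leq k$ this comes from the definition of $Q_k$, and for $j>k$ from
$Q_k\in E_j$. In particular $Q_0,\ldots,Q_{n-1}$ is a basis of $E_n$.

\begin{definition}
The kernel and the correlation functions are
\[ K_n(x,y) = e^{-\frac12(V(x)+V(y))}L_n(x,y), \qquad
    L_n(x,y)=\sum_{k=0}^{n-1}P_k(x)Q_k(y), \]
\[ R_m(\lambda_1,\ldots,\lambda_m) = \frac{n!}{(n-m)!}
    \int\rho(\lambda)\,d\lambda_{m+1}\cdots d\lambda_n. \]
\end{definition}

We can now prove the theorem of Bleher and Kuijlaars.

\begin{theorem} \label{main}
For every source $A$ and every ordering $\alpha$ of its eigenvalues,
\begin{equation} \label{jpdf}
    \rho(\lambda) = \frac{1}{n!}
    \det(K_n(\lambda_j,\lambda_k))_{1\leq j,k\leq n},
\end{equation}
and for $m=1,\ldots,n$,
\begin{equation} \label{Rm}
    R_m(\lambda_1,\ldots,\lambda_m)
    = \det(K_n(\lambda_j,\lambda_k))_{1\leq j,k\leq m}.
\end{equation}
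\end{theorem}

\begin{proof}
Put $u_i=e^{-V/2}P_{i-1}$ and $v_i=e^{-V/2}Q_{i-1}$, so that
$K_n(x,y)=\sum_{i=1}^n u_i(x)v_i(y)$. Since the $P_k$ are monic,
$\Delta(\lambda)=\det(P_{i-1}(\lambda_j))$. With $w_i=Q_{i-1}$, formula
(\ref{density}) therefore becomes
\[ \rho(\lambda) = c\sum_{\sigma,\tau\in S_n}(-1)^{\sigma}(-1)^{\tau}
    \prod_{j=1}^n u_{\sigma(j)}(\lambda_j)\,v_{\tau(j)}(\lambda_j). \]
Let $0\leq m\leq n$ and integrate over $\lambda_{m+1},\ldots,\lambda_n$.
By (\ref{biorthogonal}), only the terms with $\tau(j)=\sigma(j)$ for all
$j>m$ survive. Summing over these $\tau$, we get
\begin{align*}
    \int\rho(\lambda)\,d\lambda_{m+1}\cdots d\lambda_n
    & = c\sum_{\sigma\in S_n}\det\left(u_{\sigma(j)}(\lambda_j)\,
        v_{\sigma(j)}(\lambda_k)\right)_{1\leq j,k\leq m} \\
    & = c\,(n-m)!\sum_{i_1,\ldots,i_m=1}^n\det\left(u_{i_j}(\lambda_j)\,
        v_{i_j}(\lambda_k)\right)_{1\leq j,k\leq m} \\
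    & = c\,(n-m)!\,\det(K_n(\lambda_j,\lambda_k))_{1\leq j,k\leq m}.
\end{align*}
The second equality holds because a repeated index gives two proportional
rows, and the third by linearity in each row. The case $m=0$ shows that
$c=1/n!$. Then $m=n$ gives (\ref{jpdf}), and general $m$ gives (\ref{Rm}).
\end{proof}

\begin{remark}
By (\ref{biorthogonal}) we have
\begin{equation} \label{reproducing}
    \langle L_n(\cdot,y),w\rangle = w(y) \qquad \mbox{for all } w\in E_n.
\end{equation}
By Lemma \ref{lemma31}, no other polynomial of degree less than $n$ has
this property. So $K_n$ is the same for all orderings $\alpha$.
\end{remark}

\section{The average characteristic polynomial}

The next statement is \cite[Proposition 2.2(c)]{BK}. Applied to the source
$\diag(\alpha_1,\ldots,\alpha_k)$, it identifies every $P_k$ as an average
characteristic polynomial.

\begin{proposition}
In the ensemble {\rm (\ref{ensemble})} we have $\E[\det(x-M)]=P_n(x)$.
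\end{proposition}
\begin{proof}
The left-hand side is monic of degree $n$. By (\ref{density}), with
$\lambda_{n+1}=x$, its pairing with $w\in E_n$ is
\[ c\int\Delta(\lambda_1,\ldots,\lambda_{n+1})\,
    \Big[\det(w_i(\lambda_j))_{1\leq i,j\leq n}\,w(\lambda_{n+1})\Big]
    \prod_{j=1}^{n+1}e^{-V(\lambda_j)}d\lambda_j. \]
As $\Delta$ is antisymmetric, we may replace the bracket by its
antisymmetrization in all $n+1$ variables. That is a multiple of the
determinant formed from $w_1,\ldots,w_n,w$, and it vanishes since these
functions are linearly dependent.
\end{proof}

\section{Christoffel--Darboux form of the kernel}

For a source with multiplicities $\vec k=(k_1,\ldots,k_p)$ and size
$k=k_1+\cdots+k_p$, we write $E_{\vec k}$, $P_{\vec k}$, $Q_{\vec k}$,
$L_{\vec k}$ for $E_k$, $P_k$, $Q_{k-1}$, $L_k$. Let $e_1,\ldots,e_p$ be
the unit multi-indices. The numbers
\[ h^{(i)}_{\vec k} = \langle P_{\vec k},x^{k_i}e^{a_ix}\rangle \]
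are non-zero, since by Lemma \ref{lemma31} the polynomial $P_{\vec k}$
cannot be orthogonal to $E_{\vec k+e_i}$.

The following formula is due to Bleher and Kuijlaars
\cite[Theorem 4.1]{BK} for $p=2$ and to Daems and Kuijlaars \cite{DK1} for
general $p$. We verify it by testing against $E_{\vec n}$. The reproducing
property is used in a similar way in \cite{DK2}, there together with a
Riemann--Hilbert problem.

\begin{theorem}
For $\vec n=(n_1,\ldots,n_p)$ with all $n_i\geq 1$,
\begin{equation} \label{CD}
    (x-y)L_{\vec n}(x,y) = P_{\vec n}(x)Q_{\vec n}(y)
    - \sum_{i=1}^p\frac{h^{(i)}_{\vec n}}{h^{(i)}_{\vec n-e_i}}
    P_{\vec n-e_i}(x)\,Q_{\vec n+e_i}(y).
\end{equation}
\end{theorem}
\begin{proof}
Fix $y$. Both sides are polynomials in $x$ of degree at most $n$, and in
both the coefficient of $x^n$ is $Q_{\vec n}(y)$. By Lemma \ref{lemma31}
it suffices to compare their pairings with $w(x)=x^je^{a_ix}$ for
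$j\leq n_i-1$.

If $j<n_i-1$, then $xw\in E_{\vec n}$. The left-hand side gives
$yw(y)-yw(y)=0$ by (\ref{reproducing}), and the right-hand side gives $0$
by orthogonality.

If $j=n_i-1$, then only the $i$th term of the sum contributes on the
right, and it gives $-h^{(i)}_{\vec n}Q_{\vec n+e_i}(y)$. On the left,
appending $a_i$ to the list $\alpha$ shows that
$L_{\vec n}(x,y)=L_{\vec n+e_i}(x,y)-P_{\vec n}(x)Q_{\vec n+e_i}(y)$.
Since $xw\in E_{\vec n+e_i}$, property (\ref{reproducing}) yields
\[ \langle L_{\vec n}(\cdot,y),xw\rangle
    - y\,\langle L_{\vec n}(\cdot,y),w\rangle
    = yw(y)-h^{(i)}_{\vec n}Q_{\vec n+e_i}(y)-yw(y), \]
which is the same value.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bleher}
P.M. Bleher, Lectures on random matrix models. The Riemann--Hilbert
approach, arXiv:0801.1858.

\bibitem{BK}
P.M. Bleher and A.B.J. Kuijlaars, Random matrices with external source and
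multiple orthogonal polynomials, Int. Math. Res. Not. 2004, no.~3,
109--129; arXiv:math-ph/0307055.

\bibitem{Borodin}
A. Borodin, Biorthogonal ensembles, Nuclear Phys. B 536 (1999), 704--732.

\bibitem{BH}
E. Br\'ezin and S. Hikami, Correlations of nearby levels induced by a
random potential, Nuclear Phys. B 479 (1996), 697--706.

\bibitem{DK1}
E. Daems and A.B.J. Kuijlaars, A Christoffel--Darboux formula for multiple
orthogonal polynomials, J. Approx. Theory 130 (2004); arXiv:math/0402031.

\bibitem{DK2}
E. Daems and A.B.J. Kuijlaars, Multiple orthogonal polynomials of mixed
type and non-intersecting Brownian motions, J. Approx. Theory 146 (2007),
91--114; arXiv:math/0511470.

\bibitem{Deift}
P. Deift, Orthogonal Polynomials and Random Matrices: a Riemann--Hilbert
Approach, Courant Lecture Notes in Mathematics 3, New York, 1999.

\bibitem{HC}
Harish-Chandra, Differential operators on a semisimple Lie algebra,
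Amer. J. Math. 79 (1957), 87--120.

\bibitem{IZ}
C. Itzykson and J.-B. Zuber, The planar approximation. II,
J. Math. Phys. 21 (1980), 411--421.

\bibitem{Kuijlaars}
A.B.J. Kuijlaars, Multiple orthogonal polynomials in random matrix theory,
arXiv:1004.0846.

\bibitem{McS}
C. McSwiggen, The Harish-Chandra integral: an introduction with examples,
Enseign. Math. 67 (2021), 229--299; arXiv:1806.11155.

\bibitem{Mehta}
M.L. Mehta, Random Matrices, 2nd edition, Academic Press, Boston, 1991.

\bibitem{Miglioli}
M. Miglioli, HCIZ integral formula as unitarity of a canonical map between
reproducing kernel spaces, arXiv:2312.16816.

\bibitem{ZJ}
P. Zinn-Justin, Random Hermitian matrices in an external field,
Nuclear Phys. B 497 (1997), 725--732.

\end{thebibliography}

\end{document}
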